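# Kerr-CFT From Horizon Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the near-horizon symmetry behind the Kerr/CFT correspondence requires no rotational Killing field, no field equation and no energy condition. If a stationary throat of any dimension is bounded by a future and a past extremal horizon with compact sections, its near-horizon limit is fibered over AdS₂, or over the Minkowski plane in a more degenerate case. If the horizon rotates, its sections have a Killing vector. For throats with a timelike boundary we also give a necessary and sufficient condition for this symmetry, in terms of the Ricci curvature along escaping light rays. In particular, such a throat has the symmetry whenever it lies in a null geodesically complete spacetime. The symmetry assumptions behind the four-dimensional match between Cardy's formula and the Wald entropy can therefore be replaced by regularity.

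**Keywords:** Kerr-CFT, Extremal Black Hole, Near-Horizon Geometry, Symmetry Enhancement

## 1. Introduction

Since the work of Brown and Henneaux [1], symmetry algebras have been a main tool for interpreting black hole entropy. The Kerr/CFT correspondence [2] starts from the $SL(2,\mathbb R)\times U(1)$ isometry of the extremal Kerr throat [3], extends the $U(1)$ to a Virasoro algebra, and recovers the entropy from Cardy's formula. Zero temperature by itself gives the throat only two Killing fields, a time translation and a dilation. The other two need an explanation.

Carneiro da Cunha and de Queiroz [4] looked for one in black hole thermodynamics. They start from two commuting Killing fields that admit orthogonal surfaces. From the zeroth law and extremality they argue that the throat is fibered over AdS₂, and they then discuss its boundary conditions and entropy.

The known theorems fall into two groups. The first assumes rotational symmetry. Kunduri, Lucietti and Reall [5] treated two-derivative theories with $D-3$ rotations, and their perturbative higher-derivative corrections. Lucietti [6] needed no field equations when the isometry group is abelian and orthogonally transitive. For such metrics in four dimensions, Tanatarov and Zaslavskii [7] found the constraints imposed by bounded curvature in free fall.

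The second group assumes no rotational symmetry but constrains the Ricci tensor. Dunajski and Lucietti [8] treated Einstein metrics, with a positive cosmological constant completed in [9]. Colling [10] needed only the null energy condition, and noted that its integral over a section suffices for the Killing vector. Kamiński and Szereszewski [11] gave a geometric proof under the null energy condition. Higher-derivative terms and quantum stress tensors can violate that condition, so neither group settles the general case.

In the present work we drop both kinds of assumption. We prove that the symmetry is enhanced whenever the stationary solution has a past horizon as well as a future one. The black holes with a $t$–$\varphi$ reflection considered in [4] are a special case. We then find, for throats with a timelike boundary, exactly how singular the past must be if the symmetry fails.

The closest earlier work is [11]. It shows that an exact near-horizon geometry has enhanced symmetry precisely when certain outgoing null hypersurfaces are non-expanding horizons, and it obtains these from the energy condition. We work in the full spacetime and obtain them from regularity. We also use the candidate Killing vector of [8], an elliptic argument of [9], and the support-function method of Calabi and Galloway [12].

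The paper is organized as follows. Section 2 fixes the setting. Section 3 proves the theorem for two horizons. Section 4 gives the curvature criterion and an example. Section 5 draws the consequences for the temperature and the entropy, and Section 6 concludes.

## 2. One Killing field

Let $\chi$ be the Killing field that generates the horizon, in dimension $D\ge3$. We use Gaussian null coordinates $(v,r,x)\in\mathbb R\times(0,r_0)\times S$, with $\chi=\partial_v$ and $-\partial_r$ future directed. The section $S$ is closed and connected. At zero surface gravity the metric is [13]

$$g=r^2\hat F\,dv^2+2\,dv\,dr+2r\hat X_a\,dx^a dv+\hat\gamma_{ab}\,dx^adx^b. \tag{2.1}$$

We speak of a *future extremal horizon* when the hatted coefficients are smooth for $r>0$ and converge, as $r\to0$, to smooth data $F,X,\gamma$ on $S$ with $\gamma$ Riemannian. The convergence is uniform, and includes first and second derivatives with respect to $r\partial_r$ and $\partial_a$. This is weaker than smoothness at $r=0$. It allows corrections $r^\nu$ with any $\nu>0$, like those found in [14].

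The pull-backs $g_\lambda$ of $g$ under $(v,r)\mapsto(v/\lambda,\lambda r)$ then converge in $C^2$, on compact subsets of $r>0$, to the near-horizon metric $g_0$. This is (2.1) without the hats. Below, $\nabla$ and norms on $S$ refer to $\gamma$, and all $o(\cdot)$ terms are uniform as $r\to0$.

Define

$$(\mathcal Pf)_{ab}=\nabla_a\nabla_bf+\nabla_{(a}\big(fX_{b)}\big),\qquad \mathcal Df=\gamma^{ab}(\mathcal Pf)_{ab}.$$

The kernel of $\mathcal D$ is spanned by a positive function $\Gamma$ [8, 15]. The kernel of its adjoint consists of constants, by the maximum principle, so its range consists of the functions of zero mean. Following [8], put

$$K=d\Gamma+\Gamma X,\qquad A=\Gamma F-\frac{|K|^2}{\Gamma},\qquad \rho=\frac r\Gamma .$$

Then $K$ is divergence free, $\mathcal P\Gamma=\nabla_{(a}K_{b)}$, and

$$g_0=\Gamma\big(A\rho^2dv^2+2\,dv\,d\rho\big)+\gamma_{ab}\big(dx^a+\rho K^adv\big)\big(dx^b+\rho K^bdv\big). \tag{2.2}$$

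The horizon is called rotating if $K\not\equiv0$. The symmetry is *enhanced* if two conditions hold:

- **(I)** $K$ is a Killing vector of $\gamma$, and $A$ is constant.
- **(II)** $K(\Gamma)=0$.

In that case (2.2) has the Killing fields [8, 10]

$$\partial_v,\qquad v\partial_v-\rho\partial_\rho,\qquad \tfrac12Av^2\partial_v+(1-Av\rho)\partial_\rho-vK,\qquad K .$$

For $A=0$ they project to the two-dimensional Poincaré algebra. For $A<0$ they span $\mathfrak{sl}(2,\mathbb R)\oplus\mathbb RK$, and we scale $\Gamma$ so that $A=-1$.

We will need some facts about a hypersurface $r=R(v,x)$. Its cuts $v=\text{const}$ have metric $h=\hat\gamma(R,x)$. With $Y_a=\partial_aR+R\hat X_a$, its induced metric is

$$(R^2\hat F+2\partial_vR)\,dv^2+2Y_a\,dx^adv+h_{ab}\,dx^adx^b .$$

It is therefore null exactly when

$$\partial_vR=N,\qquad N:=\tfrac12\big(h^{ab}Y_aY_b-\hat FR^2\big). \tag{2.3}$$

Its generator $\ell$, normalized by $dv(\ell)=1$, obeys

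$$\frac{dx^a}{dv}=-h^{ab}Y_b,\qquad g(\ell,\chi)=-N. \tag{2.4}$$

The second fundamental form of $\ell$ is $B=\frac12(\partial_vh-\mathcal L_Yh)$.

Let $q=|dR|/R$. Since $\partial_r\hat\gamma=o(1/r)$, we have $\partial_vh=o(R)(1+q^2)$. The connections of $h$ and $\gamma$ differ by $o(1)(1+q)$, and $\nabla\big(R(\hat X-X)\big)=o(R)(1+q)$. Hence

$$B=-\mathcal PR+o(R)(1+q^2). \tag{2.5}$$

For $g=g_0$ the error term is absent.

## 3. The Near Horizon limit

Suppose that the spacetime also has a *past extremal horizon*. By this we mean a second chart $(u,r',x')$, with $\chi=\partial_u$ and $\partial_{r'}$ future directed, in which

$$g=r'^2\hat F'du^2-2\,du\,dr'-2r'\hat X'_a\,dx'^adu+\hat\gamma'_{ab}\,dx'^adx'^b$$

and the coefficients converge as in Section 2. We require the two horizons to *bound the same throat*: every collar $\{r<\epsilon\}$ contains a collar $\{r'<\epsilon'\}$, and conversely. No other relation between the charts is assumed. We will show that (I) and (II) follow.

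*The two null foliations.* The function $w=v-u$ is invariant under $\chi$. The gradients of $v$ and $u$ are $\partial_r$ and $-\partial_{r'}$, so

$$\partial_rw=\partial_{r'}w=g(\partial_r,\partial_{r'})\ge0 .$$

If equality held at some point, the normalization against $\chi$ would give $\partial_{r'}=-\partial_r$ there. Both fields are affinely parametrized geodesic fields, so $r+r'$ would be constant along the ray through that point. This is impossible, since $r\to0$ implies $r'\to0$. The inequality is therefore strict.

A future causal curve in the past chart satisfies

$$2\,\frac{dr'}{du}\ge r'^2\big(\hat F'-|\hat X'|_{\hat\gamma'}^2\big)\ge-Cr'^2,$$

so it cannot reach $r'=0$ at finite $u$. Applied to the integral curves of $-\partial_r$, this gives $w\to-\infty$ as $r\to0$. The limit is uniform, by monotonicity and compactness.

Thus, for $v$ sufficiently negative, the null hypersurface $u=0$ is a graph $r=R(v,x)$, with $R\to0$ uniformly as $v\to-\infty$. Moreover

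$$N=\partial_vR=\frac1{g(\partial_r,\partial_{r'})}>0,\qquad \ell=N\,\partial_{r'} .$$

The construction is symmetric between the charts. Each cut is also a graph $r'=R'(x')$ with the same $N$, and we set $q'=|dR'|/R'$.

*A gradient bound.* By (2.3) and its mirror image,

$$\sqrt N\le CR(1+q),\qquad \sqrt N\le CR'(1+q').$$

In the past chart $B=\frac12N\partial_{r'}\hat\gamma'=o(N/R')$, and so $B=o(R)(1+q)(1+q')$. Let $Q$ be the maximum of $q$ and $q'$ over the cut. Then (2.5) gives

$$\mathcal PR=o(R)(1+Q^2), \tag{3.1}$$

and the mirror equation holds for $R'$.

By symmetry we may suppose that $Q$ is attained by $q$. For $f=\log R$, equation (3.1) reads

$$\nabla\nabla f+df\otimes df=O(1+Q)+o(1)\,Q^2 .$$

At a maximum of $|df|$ the Hessian annihilates $\nabla f$. Contracting twice with $\nabla f/Q$ gives $Q^2\le C(1+Q)+o(1)Q^2$. Hence $Q$ stays bounded as $v\to-\infty$, and $\mathcal PR=o(R)$.

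*Condition (I).* The functions $R/\max_SR$ are now bounded in $C^2$ and bounded away from zero. Every $C^1$ limit point solves $\mathcal Pf=0$ weakly. Taking the trace shows that it is a multiple of $\Gamma$. Therefore $\mathcal P\Gamma=0$, which says that $K$ is Killing.

The limit point is unique, and $\mathcal PR=o(R)$ controls the Hessian. With $\mu(v)=\max_SR/\max_S\Gamma$ we obtain

$$R/\mu\to\Gamma\ \text{ in }C^2,\qquad Y/\mu\to K\ \text{ in }C^1. \tag{3.2}$$

Inserting this in (2.3) gives

$$\partial_v(\Gamma/R)=\tfrac12A(x)+o(1).$$

We integrate in $v$ and use $\Gamma/R=(1+o(1))/\mu$, to find

$$\lim_{v\to-\infty}\frac1{v\,\mu(v)}=\tfrac12A(x)\qquad\text{for every }x\in S. \tag{3.3}$$

The left side is independent of $x$ and is not positive. So $A$ is a constant, and $A\le0$.

*Condition (II).* Define $\tau$ by $d\tau=\mu\,dv$. By (3.3), $1/\mu=O(|v|)$, so $\tau\to-\infty$ with $v$. By (2.4) and (3.2) the generators obey

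$$dx/d\tau=-K+o(1), \tag{3.4}$$

with the error small in $C^1$. For fixed $T$, the map along generators from the cut $\tau$ to the cut $\tau+T$ therefore converges in $C^1$ to $\Phi_{-T}$, where $\Phi$ is the flow of $K$. In the coordinates $x'$ the same map is the identity. Comparing the two cuts gives the following principle.

> If a family of tensors on the cuts converges uniformly both in the coordinates $x$ and in the coordinates $x'$, then its limit on $S$ is invariant under $K$.

We apply it to the trace of the spacetime Ricci tensor over the cut. The tangent vectors of the cut are $e_a=\partial_a+O(1)\,r\partial_r$. The Ricci tensor of $g_0$ has vanishing $rr$ and $ra$ components, and its $ab$ components are [13]

$$\mathrm{Ric}(\gamma)_{ab}+\nabla_{(a}X_{b)}-\tfrac12X_aX_b .$$

So the trace converges in both charts, and its limit is invariant. The scalar curvature of $\gamma$ is also invariant, and hence so is

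$$\nabla^aX_a-\tfrac12|X|^2=-\frac{2\Delta\sqrt\Gamma}{\sqrt\Gamma}-\frac{|K|^2}{2\Gamma^2}.$$

We now argue as in [9]. Differentiating along $K$, with $\psi=K(\log\Gamma)$, gives

$$\nabla^a(\Gamma\nabla_a\psi)=|K|^2\psi/\Gamma .$$

Multiplying by $\psi$ and integrating shows that $\psi K=0$. Since $\psi$ vanishes wherever $K$ does, $\psi=0$. This is (II).

*Matter fields.* Let $A=-1$, so that $N=(\frac12\Gamma+o(1))\rho^2$. Let $\mathcal T$ be a $\chi$-invariant tensor field whose components extend continuously to the horizon in each chart.

The frame $(\ell,\partial_r,e_a)$ converges in the future chart. The frame $(\ell/N,\,N\partial_r)$, completed by tangents to the cut, converges in the past chart. Now use the intermediate frame $(\ell/\sqrt N,\sqrt N\partial_r,e_a)$, which scales to a frame of $g_0$. A component of $\mathcal T$ with $i$ entries along $\ell$ and $j$ along $\partial_r$ is $O(N^{|i-j|/2})$.

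Only the components with $i=j$ survive the near-horizon limit. They converge in both charts, so the principle makes them invariant under $K$. The Killing fields of $g_0$ preserve the surfaces of constant $(v,\rho)$, acting by the flow of $K$ along them and by a boost in their normal planes. They therefore preserve the limit of $\mathcal T$.

To sum up, we have proved:

**Theorem 1.** *Let a stationary spacetime have a future and a past extremal horizon, with compact sections, that bound the same throat. Then (I) and (II) hold, with $A\le0$. If $A<0$, every stationary tensor field continuous up to both horizons has a near-horizon limit, invariant under $\mathfrak{sl}(2,\mathbb R)$ and $K$.*

A past chart comes for free if some isometry $\iota$ reverses both $\chi$ and the time orientation and preserves the throat. One takes $u=-\iota^*v$, $r'=\iota^*r$ and $x'=\iota^*x$. The $t$–$\varphi$ reflection of the black holes in [4] is such an isometry.

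There is also a converse. If (I) and (II) hold with $A=-1$, then $u=v+2/\rho$ and $x'=\Phi_{2\log\rho}(x)$ turn (2.2) into

$$\Gamma\big(-\rho^2du^2-2\,du\,d\rho\big)+\gamma_{ab}\big(dx'^a+\rho K^adu\big)\big(dx'^b+\rho K^bdu\big).$$

So $g_0$ has a smooth past horizon.

## 4. The Regularity Conditions

We now discard the past chart and look for conditions on the curvature that are equivalent to (I) and (II). We assume that the throat has a timelike boundary, as it does in Kerr/CFT. Precisely, we assume that some smooth positive function $\Gamma_*$ on $S$ satisfies

$$A_*:=\Gamma_*F-\frac{|d\Gamma_*+\Gamma_*X|^2}{\Gamma_*}<0. \tag{4.1}$$

This says that the cylinders $\rho_*:=r/\Gamma_*=\text{const}$ are timelike in $g_0$. It holds if $F<0$, and for every enhanced geometry with $A<0$.

*Prompt rays.* The inverse of (2.1) gives, for constant $b>0$,

$$\big|d(v+b/\rho_*)\big|_g^2=\frac{b\,\big(b|A_*|-2+o(1)\big)}{\Gamma_*\rho_*^2}. \tag{4.2}$$

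Choose $b_-$ small, $b_+$ large, and then $\epsilon$ small. On a neighbourhood of the collar $\rho_*\le\epsilon$, the function $v+b_-/\rho_*$ is then a time function. The level sets of $v+b_+/\rho_*$ and of $\rho_*$ are timelike there.

Let $\Sigma=\{v=0,\ \rho_*=\epsilon\}$. For $v<0$, let $R(v,x)$ be the least $r$ for which $(v,r,x)$ can send a causal signal to $\Sigma$ within the collar. The time function bounds $R$ from below, and the timelike level set through $\Sigma$ bounds it from above:

$$\Big(\frac1\epsilon+\frac{|v|}{b_-}\Big)^{-1}\le\frac R{\Gamma_*}\le\Big(\frac1\epsilon+\frac{|v|}{b_+}\Big)^{-1}. \tag{4.3}$$

The competing signals stay in a compact set with a time function. The least value is thus attained, by the limit curve theorem.

A minimizing signal cannot be deformed into a timelike one. It therefore avoids the timelike boundary for $v<0$, and it is a null geodesic normal to $\Sigma$ with no focal point between its ends [16]. For the same reason it lies in the graph of $R$. We call these geodesics *prompt rays*, borrowing the term from [17].

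On a prompt ray write $\dot x=dx/dv$, and let $\ell$ be the tangent with $dv(\ell)=1$. Then

$$N=-g(\ell,\chi)=\tfrac12\big(|\dot x|_{\hat\gamma}^2-\hat Fr^2\big).$$

At $\Sigma$ we have $N>0$ by (4.1), and conservation of Killing energy keeps it positive. So $k=\ell/N$ is the affine tangent of unit energy, with affine parameter $ds=N\,dv$. For a ray starting at a point $P$, define

$$\mathcal E=\int_P^\Sigma\mathrm{Ric}(k,k)\,ds .$$

We will show that (I) is equivalent to

$$\liminf_{r(P)\to0}\ r(P)\,\mathcal E\ \ge\ 0, \tag{4.4}$$

where $P$ ranges over the starting points of all prompt rays.

*Compactness.* Along prompt rays,

$$|\dot x|\le Cr,\qquad\text{and hence}\qquad N\le Cr^2. \tag{4.5}$$

Suppose not, and take points at which $|\dot x|/r\to\infty$. Rescale each to $v=-1$ if its $|v|$ is large. By (4.3) the points then lie in a compact set, and their null directions tend to $-\partial_r$. The geodesics converge to a line along which $r$ decreases to zero at fixed $v$. This violates the lower bound in (4.3).

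The rescaled functions $R_\lambda(v,x)=\lambda^{-1}R(v/\lambda,x)$ are uniformly Lipschitz on compact subsets of $v<0$. To see this, take the projection $x(v)$ of a prompt ray on a fixed interval, and deform it to start at a nearby $(v,x)$. Lift it to a null curve by solving

$$2\dot r=-r^2\hat F-2r\hat X_a\dot x^a-|\dot x|_{\hat\gamma}^2 \tag{4.6}$$

backwards from the undeformed end, with the coefficients of $g_\lambda$. The result is a competing signal, and Gronwall's inequality gives the bound.

Along a subsequence of any $\lambda_j\to0$, we thus have $R_{\lambda_j}\to R_0$ locally uniformly. Rescaled prompt rays subconverge in $C^1$ to null geodesics of $g_0$ lying in the graph of $R_0$. One such geodesic starts at every point of that graph.

*The shape of the limit.* Assume (4.4). Take a prompt ray from $P=(v,R(v,x),x)$ to the point $x_0$ of $\Sigma$. Near $x_0$, bend $\Sigma$ to the surface

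$$v=0,\qquad r=\epsilon\Gamma_*+\mathrm{dist}(\cdot,x_0)^2 .$$

The new surface lies in the causal past of $\Sigma$. Its index form exceeds that of $\Sigma$ by a positive multiple of the squared displacement at $x_0$. It therefore has no focal point on the closed ray, including $P$. Its normal rays form near $P$ a smooth null graph $\tilde R\ge R$, with equality at $P$.

Raychaudhuri's equation bounds the expansion of $k$ on this graph: $\theta(P)\ge\mathcal E-C$. By (4.4) and (4.5), $h^{ab}B_{ab}=N\theta\ge-o(R)$. Also $q$ is bounded at $P$, by (2.4) and (4.5). So (2.5) gives

$$h^{ab}(\mathcal P\tilde R)_{ab}\le o(R)\quad\text{at }P. \tag{4.7}$$

Fix $v<0$, and suppose that $R_0(v,\cdot)/\Gamma$ is not constant. Choose an open set $U\subset S$ on which it exceeds its minimum by a definite amount. Choose a smooth $\zeta$ with $\mathcal D\zeta=1$ outside $U$. For small $\eta>0$ and large $j$, the function $(R_{\lambda_j}-\eta\zeta)/\Gamma$ attains its minimum $c_j$ outside $U$.

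At that point $\eta\zeta+c_j\Gamma$ touches $R_{\lambda_j}$ from below, and hence also touches the rescaled $\tilde R$ from below. Since $h\to\gamma$, inequality (4.7) yields

$$\eta=\mathcal D(\eta\zeta+c_j\Gamma)\le o(1),$$

a contradiction. Hence $R_0=\mu(v)\Gamma(x)$, with $\mu$ locally Lipschitz.

*The limiting rays.* A past-directed solution of (4.6) that starts on the graph cannot pass below it, and this property survives the limit. Wherever $\mu$ is differentiable, it gives

$$\mu'\Gamma+\tfrac12F\mu^2\Gamma^2+\mu K_aV^a+\tfrac12|V|^2\ge0\qquad\text{for every }V\in T_xS .$$

Equality holds when $V$ is the velocity of a limiting ray, because that ray stays in the graph. This velocity must then minimize the left side. Hence $V=-\mu K$ and $(1/\mu)'=\frac12A(x)$.

It follows that $A$ is constant. By (4.3), $1/\mu$ is comparable to $|v|$, so $A<0$. Setting $A=-1$ gives $\mu=-2/v$. The limit is independent of the subsequence, and so, uniformly on prompt rays,

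$$\rho=-\frac{2+o(1)}v,\qquad \dot x=-\rho\,\big(K+o(1)\big),\qquad N=\big(\tfrac12\Gamma+o(1)\big)\rho^2. \tag{4.8}$$

In $g_0$, the null hypersurface $\rho=-2/v$ has $B=-\rho\nabla_{(a}K_{b)}$, which is traceless. Raychaudhuri's equation gives $\mathrm{Ric}_0(\ell,\ell)=-|B|^2$ on it. Since $g_\lambda\to g_0$ in $C^2$, we obtain

$$\mathrm{Ric}(k,k)=-\frac{4|\nabla_{(a}K_{b)}|^2+o(1)}{r^2},\qquad \mathcal E=-\int_v^0\frac{2|\nabla_{(a}K_{b)}|^2}{\Gamma}\,dv+o(|v|). \tag{4.9}$$

Suppose $\nabla_{(a}K_{b)}\ne0$ at some $x$. By (4.8), a prompt ray starting above $(v,x)$ stays near $x$ during an interval $[v,(1-\delta)v]$, with $\delta$ independent of $v$. Then $\mathcal E\le-c|v|\le-c'/r$, contradicting (4.4). So (I) holds.

*The converse.* Assume (I). At an extremum of $\Gamma_*/\Gamma$ we have $A/\Gamma=A_*/\Gamma_*<0$, so we may set $A=-1$. Formula (4.2) holds with $\Gamma$ in place of $\Gamma_*$, and sufficiently near the horizon we may take $b_\pm=2\pm\delta$. The argument for (4.3) then gives

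$$\frac{2-\delta}{|v|+C_\delta}\le\frac R\Gamma\le\frac{2+\delta}{|v|-C_\delta}$$

for large $|v|$. Hence $R_0=-2\Gamma/v$. The derivation of (4.8) and (4.9) applies unchanged, and shows that $r\mathcal E\to0$.

*Condition (II).* Given (I), the hypersurface $\rho=-2/v$ is totally geodesic in $g_0$. Along it $\ell$ has covariant derivative $\omega\otimes\ell$, and $\mathrm{Ric}_0(\ell,Z)=d\omega(\ell,Z)$ for tangent vectors $Z$ (see [11], eq. (44)). The Hessian of $v$ is $\frac12\partial_rg_0$, so $\omega(Z)=-\frac12(\partial_rg_0)(\ell,Z)$. With $\psi=K(\log\Gamma)$ this is

$$\omega=-\tfrac12X+\rho\Big(1-\frac{|K|^2}{2\Gamma}-\frac\psi2\Big)dv .$$

Using $\iota_KdX=-\psi K/\Gamma-d(|K|^2/\Gamma)$, we find that $\mathrm{Ric}_0(\ell,\cdot)=\frac12\rho\,(d\psi-\psi K/\Gamma)$ on the cuts. Therefore, for unit vectors $e$ orthogonal to $k$ and $\partial_r$,

$$\mathrm{Ric}(k,e)=\frac{(d\psi-\psi K/\Gamma)(e)+o(1)}r. \tag{4.10}$$

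The function $\psi$ vanishes at a maximum of $\Gamma$. If $d\psi=\psi K/\Gamma$, integration along curves from that point gives $\psi\equiv0$. So (II) holds exactly when the leading term of (4.10) vanishes.

*Complete spacetimes.* By (4.3) and (4.5), prompt rays have affine length bounded by some $s_0$. Suppose that, in some smooth extension, all outgoing null geodesics normal to $\Sigma$ can be followed to the past for affine length $s_0$. They form a compact family, so the Ricci tensor is uniformly bounded in frames parallel along them. Then $\mathcal E$ is bounded, and (I) holds.

For (II), write $e=e_\parallel-\beta k$, where $e_\parallel$ is parallel along the ray and tangent to $\Sigma$ at its end. Then $\beta=g(e,\chi)-g(e_\parallel,\chi)$, and the first term is $O(r)$. The second term has $s$-derivative equal to the covariant derivative of $\chi$ contracted with $k$ and $e$. In the scale-invariant frame $(r^{-1}\partial_v,r\partial_r,\partial_a)$ these three factors are $O(r)$, $O(1/r)$ and $O(1)$. So $\beta$ is bounded, and hence so is $\mathrm{Ric}(k,e)$. By (4.10), (II) holds.

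To sum up, we have proved:

**Theorem 2.** *Let a future extremal horizon with compact sections satisfy (4.1).*

1. *Condition (I) holds if and only if (4.4) holds. In that case $A<0$ and $r\mathcal E\to0$.*
2. *Given (I), condition (II) holds if and only if $r\,\mathrm{Ric}(k,e)\to0$ uniformly along prompt rays.*
3. *If the spacetime has a smooth, null geodesically complete extension, then both (I) and (II) hold.*

The null energy condition implies (4.4). It also makes $\ell$ a minimum of $\mathrm{Ric}_0$ on the null cone, which forces $\mathrm{Ric}_0(\ell,e)=0$. For throats obeying (4.1), Theorem 2 therefore contains the symmetry theorems of [8, 10, 11]. Those theorems do not themselves assume (4.1).

*An example.* A smooth future horizon and covariant field equations do not suffice. Multiply the extremal Kerr metric by $e^{2f}$, where $f$ is invariant under $\chi$ and depends only on $x$ near the horizon. The result solves the equations of conformal gravity and has a smooth future extremal horizon. It satisfies (4.1), which is conformally invariant.

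The new rotation form is $X-2\,df$, which is not closed, so the new $K$ is nonzero. For generic $f$, however small, the section metric $e^{2f}\gamma$ has no Killing vector. Thus (I) fails. By Theorem 1 this solution has no past horizon bounding the same throat. By Theorem 2 it has prompt rays with $\mathcal E\le-c/r$ for arbitrarily small $r$.

## 5. Central Charges

Let $D=4$ and $S=S^2$. Consider a rotating horizon covered by Theorem 1 with $A<0$, or by part 3 of Theorem 2. A nonzero Killing vector on a two-sphere has closed orbits. Hence $K=k_\varphi\partial_\varphi$, with $\varphi$ of period $2\pi$ and $k_\varphi>0$. We can write $\gamma=d\theta^2+G(\theta)^2d\varphi^2$, and (II) gives $\Gamma=\Gamma(\theta)$.

With $t=v+1/\rho$ and $\phi=\varphi+k_\varphi\log\rho$, the metric (2.2) becomes

$$g_0=\Gamma(\theta)\Big(-\rho^2dt^2+\frac{d\rho^2}{\rho^2}\Big)+d\theta^2+G(\theta)^2\big(d\phi+k_\varphi\rho\,dt\big)^2. \tag{5.1}$$

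This is the standard Kerr/CFT background. It has an axial symmetry and a $t$–$\phi$ reflection, although we assumed neither for the black hole.

### 5.1 Frolov Temperature

The Frolov–Thorne temperature [18] assigned to (5.1) is $T_L=1/(2\pi k_\varphi)$ [19]. Equations (3.4) and (4.8) give it a meaning in the full spacetime. As an outgoing ray deep in the throat crosses one e-fold of $r$, its position on $S$ is displaced, in the limit, by the isometry $\Phi_{-2}$. This is a rotation through the angle

$$|\Delta\varphi|=2k_\varphi=\frac1{\pi T_L}.$$

Thus $T_L$ can be read off from the winding of light rays in a single extremal solution.

### 5.2 Entropy

Azeyanagi, Compère, Ogawa, Tachikawa and Terashima [19] considered solutions of the form (5.1) for an arbitrary diffeomorphism-invariant Lagrangian built from the metric. They impose the boundary conditions of [2], use the invariant symplectic structure of Barnich, Brandt and Compère, and assume that the charges are integrable. They find that the fields $-e^{-in\phi}(\partial_\phi+in\rho\,\partial_\rho)$ give a Virasoro algebra whose central charge obeys

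$$\frac{\pi^2}3\,c_LT_L=S_{\rm Wald}. \tag{5.2}$$

If a solution of such a theory is smooth at its future horizon, then $g_\lambda\to g_0$ smoothly, and $g_0$ solves the same equations. Our theorems supply the form (5.1). Under the same conventions and integrability assumption, (5.2) therefore holds for every such solution in the class described at the start of this section. The black hole need not be axisymmetric, and the higher-derivative couplings need not be small.

## 6. Conclusions

We have traced the conformal symmetry of an extremal throat to the regularity of its past. The dilation forces outgoing light rays to repeat the same motion at every scale. Any shear in that motion accumulates without bound as the rays are followed backwards, so a regular past horizon requires the motion to be an isometry. This replaces the second Killing field and orthogonality condition of [4], and the Einstein equations or energy condition of [8, 10, 11], by a hypothesis that makes sense in any metric theory.

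Our results concern the geometry on which Kerr/CFT is built. We have not derived the boundary conditions of [2], nor justified the use of Cardy's formula. The curvature criterion also leaves out throats that violate (4.1), although Theorem 1 covers $A=0$ when both horizons exist. It would be interesting to find the corresponding criterion in that case.

## References

[1] J. D. Brown and M. Henneaux, Commun. Math. Phys. 104 (1986) 207.

[2] M. Guica, T. Hartman, W. Song and A. Strominger, *The Kerr/CFT correspondence*, arXiv:0809.4266.

[3] J. M. Bardeen and G. T. Horowitz, Phys. Rev. D 60 (1999) 104030.

[4] B. Carneiro da Cunha and A. R. de Queiroz, *Kerr-CFT from black-hole thermodynamics* (2010).

[5] H. K. Kunduri, J. Lucietti and H. S. Reall, *Near-horizon symmetries of extremal black holes*, arXiv:0705.4214.

[6] J. Lucietti, *Two remarks on near-horizon geometries*, arXiv:1209.4042.

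[7] I. V. Tanatarov and O. B. Zaslavskii, *Dirty rotating black holes: regularity conditions on stationary horizons*, arXiv:1206.2580.

[8] M. Dunajski and J. Lucietti, *Intrinsic rigidity of extremal horizons*, arXiv:2306.17512.

[9] A. Colling, M. Dunajski, H. Kunduri and J. Lucietti, *New quasi-Einstein metrics on a two-sphere*, arXiv:2403.04117.

[10] A. Colling, *Symmetries of extremal horizons*, arXiv:2512.10200.

[11] W. Kamiński and A. Szereszewski, *Geometric origin of intrinsic rigidity for extremal horizons*, arXiv:2608.30759.

[12] E. Calabi, Duke Math. J. 25 (1958) 45; G. J. Galloway, *Maximum principles for null hypersurfaces and null splitting theorems*, arXiv:math/9909158.

[13] H. K. Kunduri and J. Lucietti, *Classification of near-horizon geometries of extremal black holes*, arXiv:1306.2517.

[14] G. T. Horowitz, M. Kolanowski and J. E. Santos, *Almost all extremal black holes in AdS are singular*, arXiv:2210.02473.

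[15] J. Lucietti and H. S. Reall, *Gravitational instability of an extreme Kerr black hole*, arXiv:1208.1437.

[16] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press (1983), Theorem 10.51.

[17] E. Witten, *Light rays, singularities, and all that*, arXiv:1901.03928.

[18] V. P. Frolov and K. S. Thorne, Phys. Rev. D 39 (1989) 2125.

[19] T. Azeyanagi, G. Compère, N. Ogawa, Y. Tachikawa and S. Terashima, *Higher-derivative corrections to the asymptotic Virasoro symmetry of 4d extremal black holes*, arXiv:0903.4176.
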